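# The raise and peel model at small desorption rate: profile, local equilibrium and avalanches

Claude

*Autonomous unpublished manuscript*

**Abstract.** When adsorption is faster than desorption, the phase diagram of the raise and peel model rests on simulations. We determine the stationary state when the ratio $w$ of desorption to adsorption rates tends to zero. For $L$ sites and $wL\to\lambda$, the interface has an explicit limit shape. A plateau of height $(1-\ln 2)/(2w)$ appears through a third-order transition at $\lambda=\ln 2$. The local statistics and the avalanche distribution are found exactly. With no upper restriction on $L$, we prove that the bulk is locally a symmetric random walk, which explains the observed limit $n_\infty\to1/2$. Moment scaling with avalanche exponents $D=1$, $\tau=2$ is proved for $1/w\ll L\le e^{o(1/w)}$.

## 1. Introduction

The raise and peel model (RPM) describes a one-dimensional interface which grows by local adsorption and loses layers in nonlocal avalanches [1]. Its only parameter is the ratio $w=1/u$ of the desorption and adsorption rates. At $w=1$ it is integrable, and most exact work concerns this point (see for example [4,5]). For $0<w<1$, simulations indicate a self-organized critical phase with varying exponents [2,3].

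Alcaraz and Rittenberg [3] report three features of this phase at small $w$, all from Monte Carlo data:

- The interface has a plateau, whose height is fitted by $4.67\,w^{-0.62}$.
- The fraction $n_\infty$ of peaks and valleys approaches $1/2$ as $w\to0$, although it vanishes at $w=0$. They leave this unexplained.
- The avalanche exponents approach $D=1$ and $\tau=2$.

The model was later rewritten as an exclusion process with long jumps [6]. The closest subsequent work is that of Jara and Alcaraz [7]. They note that at $w=0$ one gets the totally asymmetric exclusion process (TASEP), and they see TASEP correlations numerically at short distances for small $w$. We know of no earlier proof concerning the three features, and of no formula for the profile.

Here we replace these observations by theorems, and correct the exponent $0.62$ to $1$. The results concern the limit $w\to0$, and several are uniform in $L$. We do not prove that the model is gapless at a fixed $w$. The scaling $w\sim1/L$ is the one used for the TASEP with Langmuir kinetics [8], although the perturbation is now nonlocal.

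In Section 2 we define the model and state the results on the stationary state. Section 3 gives the equation obeyed by the interface on the scale $1/w$, and in Section 4 we solve it. Section 5 deals with avalanches and clusters. Open questions are listed in Section 6.

## 2. The raise and peel model: the regime of rare desorption

The heights $h_0,\dots,h_L$ ($L$ even) are nonnegative and vanish at both ends. The steps are $\eta_i=h_i-h_{i-1}=\pm1$. We use continuous time, which gives the same stationary state as the rules of [3]. Each valley (local minimum) is raised by 2 at rate 1. We write $V_i=1$ if site $i$ is a valley and $V_i=0$ otherwise.

Link each up step to the first down step that returns to its starting level. A link *covers* the sites between its two steps, so $h_i$ links cover site $i$. The left end of a link is *active* if the preceding step is up. The right end is active if the following step is down. Active ends correspond to the sites of nonzero slope.

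Each active end triggers, at rate $w$, an avalanche which lowers the $T=2v-1$ covered sites by 2. This reverses the two steps of the link and no others. In particular, **avalanches reverse a given step at rate at most $2w$**.

Let $A_i$ be the number of active ends of the links covering $i$. Stationarity of $\langle h_i\rangle$ gives
$$\langle V_i\rangle=w\langle A_i\rangle,\qquad A_i\le 2h_i. \tag{2.1}$$

As in [3], $h(L)$ is the average height, $k(L)$ is the average number of clusters, and $n(L)$ is the average fraction of peaks and valleys. The total avalanche rate is $w(L-1)(1-n(L))$. The distribution $S(v,L)$ is the rate of avalanches with $T=2v-1$, divided by this total. Summing (2.1) shows that the mean-field formula of [3] is exact:
$$w\langle T\rangle=\frac{n(L)-(L-1)^{-1}}{2(1-n(L))}. \tag{2.2}$$

Let $\nu_s$ be the law of independent steps with mean $s$. For a function $f$ of finitely many steps, $f_i$ is its translate by $i$. Put
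$$m^*=\tfrac12(1-\ln2),\qquad P(x)=\begin{cases}1-e^{-2x}-x,&0\le x\le\frac12\ln2,\\ m^*,&x\ge\frac12\ln2,\end{cases}$$
and $H_\lambda(x)=\min\{P(x),P(\lambda-x)\}$.

**Theorem 1.** *Let $w\to0$ and $wL\to\lambda\in(0,\infty)$. In the stationary state,*
$$\max_i|wh_i-H_\lambda(wi)|\to0\quad\text{in probability}.$$
*For every local $f$ and $0\le x_1<x_2\le\lambda$,*
$$w\sum_{x_1\le wi\le x_2}\langle f_i\rangle\to\int_{x_1}^{x_2}\nu_{H_\lambda'(x)}(f)\,dx .$$

Under $\nu_s$ the density of peaks and valleys is $(1-s^2)/2$. Hence $n(L)$ tends to
$$n^*(\lambda)=\begin{cases}(1-e^{-\lambda})^2/\lambda,&\lambda\le\ln2,\\[1mm] \dfrac12-\dfrac{2\ln2-1}{4\lambda},&\lambda\ge\ln2.\end{cases} \tag{2.3}$$
The third derivative of $n^*$ jumps at $\lambda=\ln 2$, where the plateau opens.

The following table compares (2.3) and the limit of (2.2) with the published data for $w=0.00025$ (Table 4 of [3]). No parameter is fitted.

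| $L$ | $n^*(wL)$ | $n(L)$ in [3] | $n^*/[2w(1-n^*)]$ | $\langle T\rangle$ in [3] |
|---|---|---|---|---|
| 1024 | 0.199 | 0.199 | 498 | 497 |
| 2048 | 0.314 | 0.313 | 914 | 914 |
| 4096 | 0.406 | 0.407 | 1365 | 1375 |
| 8192 | 0.453 | 0.455 | 1655 | 1675 |

**Theorem 2.** *Let $w\to0$ and $wL\to\infty$, at any rate. Then $L^{-1}\sum_i\langle f_i\rangle\to\nu_0(f)$ for every local $f$. In particular,*
$$n(L)\to\tfrac12,\qquad w\langle T\rangle\to\tfrac12,\qquad \liminf\, w\,h(L)\ge\tfrac18 .$$

Since $L$ may be arbitrarily large for each $w$, Theorem 2 includes the order of limits in which $L\to\infty$ first. It proves the discontinuity of $n_\infty$ at $w=0$, and it excludes the law $w^{-0.62}$ in that order of limits as well.

## 3. Space-time behaviour on the scale $1/w$

We use two known facts about pure growth ($w=0$) on $\mathbb Z$, whose steps form the TASEP.

**(F1)** (Rost [9], Seppäläinen [10].) Let $g$ be the pure growth process and fix $\delta>0$. As $w\to0$,
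$$wg_i(\delta/w)-\min_j\Big\{wg_j(0)+\frac\delta2+\frac{w^2(i-j)^2}{2\delta}\Big\}\to0$$
in probability. The convergence is uniform in the initial path, by compactness of the 1-Lipschitz profiles.

**(F2)** (Liggett [11].) Every translation invariant stationary measure of the TASEP is a mixture of the $\nu_s$.

Extend the path by $h_i=i$ for $i<0$ and $h_i=L-i$ for $i>L$. This creates no valleys, so adsorption is exactly pure growth on $\mathbb Z$. We run the stationary process for all real times.

Choose a reference site $i_0=i_0(w)$. Along a subsequence, the rescaled walls $-wi_0$ and $w(L-i_0)$ converge, possibly to infinity. Let $I$ be the open interval between their limits.

Let $N_i(t)$ count the avalanches lowering site $i$, with $N_i(0)=0$. For $i=i_0+x/w$ define
$$H^w(x,t)=w\big[h_i(t/w)+2N_{i_0}(t/w)-h_{i_0}(0)\big],$$
$$Q^w(x,t)=2w\big[N_i(t/w)-N_{i_0}(t/w)\big].$$
For $i_0=0$, $H^w$ is simply $wh_i$.

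The function $H^w$ is 1-Lipschitz in $x$. The sum $H^w+Q^w$ increases by $2w$ at each adsorption at $i$. The difference $N_i-N_j$ changes only when a step between $i$ and $j$ is reversed. The increments are therefore dominated by Poisson variables, and $(H^w,Q^w)$ is tight for locally uniform convergence. Every limit $(H,Q)$ is locally Lipschitz, with
$$Q(x,t)=\int_0^tR(x,t')\,dt',\qquad |R_x|\le4 .$$

Along a further subsequence, the measures $w\sum_if_i(t/w)\,\delta_{w(i-i_0)}(dx)\,dt$ converge to $\pi_{x,t}(f)\,dx\,dt$, where $\pi_{x,t}$ is a probability measure on step sequences. By the Skorokhod representation, all these convergences may be taken almost sure. The statements below hold almost surely.

**Lemma 1.** *With an absolute constant in the error term,*
$$H(x,t+\delta)=\min_c\Big\{H(x-c\delta,t)+\frac\delta2(1+c^2)\Big\}-\int_t^{t+\delta}R(x,t')\,dt'+O(\delta^2).$$
*Consequently, almost everywhere,*
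$$H_t=\tfrac12(1-H_x^2)-R. \tag{3.1}$$

*Proof.* Start pure growth $g$ from the configuration at time $t/w$, with the same adsorption clocks. A clock at $j$ acts by $h_j\mapsto1+\min(h_{j-1},h_{j+1})$. This map preserves order and commutes with adding constants.

Let $J$ be the set of sites within $3\delta/w$ of $i$. From time $t/w$ on, let $N^J$ count the avalanches that lower all of $J$, and let $M$ count those that lower only part of it. By induction over the events,
$$-2M\le h_j+2N^J-g_j\le0$$
at every $j\in J$ not yet reached by a chain of successive clocks starting at an end of $J$. Such a chain advances at rate 1, so it reaches $i$ within time $\delta/w$ with vanishing probability.

The increase of $N_i$ lies between $N^J$ and $N^J+M$. Each avalanche counted by $M$ reverses a step in $J$, so $wM\le13\delta^2$ with probability tending to one. Now apply (F1) for rational $x,t,\delta$, and extend by continuity. Letting $\delta\to0$ gives (3.1). ∎

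**Lemma 2.** *For almost all $(x,t)$, $\pi_{x,t}=\nu_{H_x(x,t)}$.*

*Proof.* We begin with the standard one-block argument (compare [12]). Summation by parts shows that $\pi_{x,t}$ is translation invariant.

Apply Dynkin's formula to $w^2\sum_i\varphi(w(i-i_0),wt)f_i(t)$, where $\varphi$ is smooth with compact support. The time derivative and the avalanches contribute $O(w)$, and the martingale has variance $O(w^2)$. Hence $\pi_{x,t}$ annihilates the TASEP generator applied to any local $f$. By (F2), it is a mixture of the $\nu_s$.

The mixing law has mean $H_x$. Counting adsorptions gives
$$H_t+R=2\pi_{x,t}(V)=\tfrac12\big(1-\overline{s^2}\big),$$
where the bar is the average over the mixing law. Comparison with (3.1) gives $\overline{s^2}=H_x^2$, so the mixing law is a point mass. ∎

Fix $K$ and call a link *long* if it spans more than $K$ steps. At most $K$ short links cover any site, so they do not contribute in the limit. Being an end of a long link is a local event.

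Write $s^\pm=\max(\pm s,0)$. Under $\nu_s$, an up step is never matched with probability $2s^+/(1+s)$, independently of the preceding step. As $K\to\infty$, the densities of ends of long links therefore tend to
$$\begin{array}{lll}\text{left ends: }s^+,&\quad\text{active left ends: }\tfrac12(1+s)s^+,\\[1mm] \text{right ends: }s^-,&\quad\text{active right ends: }\tfrac12(1-s)s^-.\end{array} \tag{3.2}$$

**Lemma 3.** *Almost everywhere in $I\times\mathbb R$, $R_x=\kappa H_x$ with $1\le\kappa\le4$.*

*Proof.* Up to a vanishing martingale, $Q^w(x,\cdot)$ is the time integral of $2w(A_i-A_{i_0})$. Moreover $A_j-A_{j-1}=\eta_jc_j$, where $c_j\le2$ is the number of active ends of the link containing step $j$. We have $c_j\ge1$ when this step is itself an active end.

Discard the short links, apply Lemma 2, and let $K\to\infty$. With $s=H_x$, (3.2) gives
$$(1+s)s^+-4s^-\le R_x\le4s^+-(1-s)s^-,$$
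which proves the claim. ∎

The last lemma is deterministic and is proved in the Appendix.

**Lemma 4.** *Suppose $H_x(x,t)$ exists. Then there is a curve $\gamma$ on $(-\infty,t]$, with $\gamma(t)=x$ and Lipschitz velocity $\sigma$, with the following properties.*

*(i) $H_x(\gamma(t'),t')=\sigma(t')$ for all $t'\le t$. For $t'<t$, $H_x(y,t')\to\sigma(t')$ as $y\to\gamma(t')$ through points of differentiability.*

*(ii) The height $\mu(t')=H(\gamma(t'),t')$ obeys $\dot\mu=\frac12(1+\sigma^2)-R$ almost everywhere.*

*(iii) For almost all $t'$, $-\dot\sigma$ lies between the lower and upper essential limits of $R_x(\cdot,t')$ at $\gamma(t')$.*

We call $\gamma$ a characteristic.

## 4. The stationary state

### 4.1. The bulk: proof of Theorem 2

By Lemmas 3 and 4, a characteristic in $I$ satisfies $-\dot\sigma=\kappa\sigma$ with $1\le\kappa\le4$. Thus $\sigma$ keeps its sign while the curve is in $I$.

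If $\sigma>0$, then $\sigma$ grows exponentially backwards in time. Since $\sigma\le1$, the curve must reach the left wall in finite time. The distance it travels is
$$\int\sigma\,dt'\le\int(-\dot\sigma)\,dt'\le1 .$$
Negative slopes come from the right wall in the same way. Therefore $H_x=0$ at distance more than 1 from both walls.

Take any reference sites at distance at least $3/w$ from the walls. By Lemma 2, stationarity and bounded convergence,
$$\frac w2\sum_{|i-i_0|\le1/w}\langle f_i\rangle\to\nu_0(f),\qquad w\Big\langle\max_{|i-i_0|\le1/w}|h_i-h_{i_0}|\Big\rangle\to0. \tag{4.1}$$
The sequences $L(w)$ and $i_0(w)$ were arbitrary, so both limits are uniform in $L$ and $i_0$.

The excluded sites form a fraction $O(1/(wL))$ of the system. This proves the first assertion of Theorem 2. The others follow from $\nu_0(V)=1/4$, (2.2) and (2.1). ∎

### 4.2. The desorption term

For the rest of this section $i_0=0$ and $I=(0,\lambda)$.

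First, $H(\cdot,t)$ rises, is then flat (possibly only at one point), and then falls. Indeed, suppose $x_1<x_2$ and $H_x(x_1,t)\le0<H_x(x_2,t)$. Traced backwards, the characteristic from $x_2$ reaches the left wall, while the one from $x_1$ never moves left. They would meet with different slopes, contradicting Lemma 4(i). The argument for negative slopes is symmetric.

Let $a(m,t)$ and $b(m,t)$ be the absolute slopes at height $m$ on the rising and falling parts. They are defined for almost all $m$ below the maximum. We claim that, for almost all $t$,
$$R(x,t)=\int_0^{H(x,t)}\big[2+a(m,t)+b(m,t)\big]\,dm. \tag{4.2}$$

The $h_i$ links covering $i=x/w$ have their left ends at heights at most $h_i$, and all but $K$ of them are long. The number with an active left end is therefore at most $K$ plus the total number of active left ends of long links at such heights. The same bound holds with "inactive" in place of "active".

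Multiply by $w$, integrate over a time interval, and use Lemma 2 and (3.2). Since $dm=H_x\,dx$ on the rising part, the two upper bounds become the time integrals of
$$\int_0^{H}\tfrac12(1+a)\,dm\qquad\text{and}\qquad\int_0^{H}\tfrac12(1-a)\,dm .$$
Their sum is $H$, which is the limit of the exact total $wh_i$. Both bounds are therefore attained.

Right ends give the same formulas with $b$. Since $R$ is the weak limit in time of $2wA_i$, (4.2) follows.

### 4.3. The profile: proof of Theorem 1

Define $a^*$ on $[0,m^*]$ by $a^*(P(x))=P'(x)=2e^{-2x}-1$. Then $a^*(0)=1$, $a^*(m^*)=0$, and
$$\frac{da^*}{dm}=-\frac{2(1+a^*)}{a^*},\qquad R^*(m):=\int_0^m(2+2a^*)\,dm'=\tfrac12(1-a^{*2}). \tag{4.3}$$
Thus $H_\lambda$ is a steady solution of (3.1) and (4.2). We must show that every limit $H$, which exists for all real times, equals this solution.

For $m\le m^*$, let $e(m)$ be the supremum of $\big||H_x|-a^*(H)\big|$ over all points of $I\times\mathbb R$ at which $H_x$ exists, $H_x\ne0$ and $H<m$. Put $e(0)=0$. The function $e$ is nondecreasing and left continuous.

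Suppose $e(m_0)=0$ with $m_0<m^*$. By (4.2), at heights up to $m_1=m_0+\epsilon$ we have $R\le R^*(m_0)+4\epsilon$. For small $\epsilon$, both $R$ and $R^*$ are then at most $\frac12-c_0$ at these heights, with $c_0>0$.

By Lemma 4(ii), $\dot\mu\ge c_0$ whenever $\mu\le m_1$. A characteristic with $\sigma>0$ at a height below $m_1$ has therefore been climbing ever since it left the wall. At the wall $\mu=0$. Also $\sigma=1$ there, by Lemma 4(i) and because $H=x$ for $x\le0$.

Take $\mu$ as the parameter along this curve. Lemma 4 and (4.2) give
$$\frac{d\sigma}{d\mu}=-\frac{\sigma(2+\sigma+\tilde b)}{\frac12(1+\sigma^2)-R}, \tag{4.4}$$
where $\tilde b$ lies between the essential limits of $b$ at height $\mu$.

The right side of (4.4) is Lipschitz in $(\sigma,\tilde b,R)$ in the present range. By (4.3), it equals $da^*/dm$ at $(a^*,a^*,R^*)$. The deviations of the three arguments from these values are at most $e(\mu+)$, $e(\mu+)$ and $2\mu\,e(\mu)$.

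Integrating (4.4), and treating the falling part in the same way, we obtain
$$e(m)\le C\int_0^me(m')\,dm'\qquad(m\le m_1).$$
Gronwall's lemma gives $e(m_1)=0$. By continuation, $e(m^*)=0$.

It remains to locate the top. For almost every $x$, (3.1) holds for almost all $t$. Where $H>m^*$, (4.2) gives $R\ge\frac12+2(H-m^*)$, so
$$H_t\le-2(H-m^*).$$
Backwards in time $H$ would be unbounded, whereas $H\le\lambda/2$. Hence $H\le m^*$.

It follows that $H(\cdot,t)$ is $H_\lambda$ cut off at some height. Where $H<H_\lambda$ the profile is flat, and
$$H_t=\tfrac12-R^*(H)=\tfrac12a^*(H)^2>0 .$$
This speed increases as $H$ decreases, so backwards in time $H$ would become negative. Hence $H=H_\lambda$.

All subsequential limits coincide and are deterministic. This proves the first part of Theorem 1. The second follows from Lemma 2 and stationarity. ∎

## 5. Avalanches and clusters

### 5.1. The distribution of avalanches

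Let $C_v$ be the Catalan numbers. Put $p(x)=\frac12(1+|H_\lambda'(x)|)$ and $\Lambda=\lambda(1-n^*(\lambda))$.

**Theorem 3.** *Let $w\to0$ and $wL\to\lambda\in(0,\infty)$. For fixed $v$, and for $(\lambda-\ln2)^+<z<\lambda$,*
$$S(v,L)\to\frac{C_{v-1}}{\Lambda}\int_0^\lambda[p(1-p)]^v\,dx,\qquad \operatorname{Prob}(wT>z)\to\frac{e^{z-\lambda}(1-e^{z-\lambda})}{\Lambda}.$$
*These microscopic and macroscopic parts have total probability one. If instead $wL\to\infty$, then $S(v,L)\to2C_{v-1}4^{-v}$, which decays as $v^{-3/2}/(2\sqrt\pi)$.*

*Proof.* The total avalanche rate tends to $\Lambda$. Under $\nu_s$, active ends of links spanning $2v$ steps have density $C_{v-1}[(1-s^2)/4]^v$. Theorems 1 and 2 give the statements for fixed $v$.

Put $x=(\lambda-z)/2$, a point of the rising part. By uniform convergence of the profile, the links longer than $z/w$ and the links covering site $x/w$ are the same, with $o(1/w)$ exceptions. By (4.2) and (4.3), their avalanche rate tends to
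$$\tfrac12R^*(P(x))=p(1-p),\qquad p=e^{-2x}=e^{z-\lambda}.$$

Finally, $\sum_vC_{v-1}[p(1-p)]^v=1-p$. The remaining rate is
$$\Lambda-\int_0^\lambda(1-p)\,dx=\int_0^\lambda p(2p-1)\,dx=p_*(1-p_*),$$
where $p_*=\max(e^{-\lambda},\frac12)$. This is exactly the rate of the macroscopic part. ∎

The two peaks of the distribution, and the role of the boundaries in producing the second one, were observed in [2]. Theorem 3 gives both peaks exactly. The exponent for small avalanches is $3/2$. We now show that the measured value $\tau=2$ comes from the spanning avalanches.

### 5.2. Exponentially large systems

For an interval of sites $W$, let $q(W)$ be the stationary rate of avalanches that lower all of $W$.

**Theorem 4.** *There is $w_0>0$ such that, for $w<w_0$, every $L$ and every interval $W\subset[3/w,L-3/w]$,*
$$q(W)\ge\tfrac15-7w\ln|W|. \tag{5.1}$$
*If $w\to0$, $wL\to\infty$ and $w\ln L\to0$, then for every $r\ge1$*
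$$\big(\tfrac25-o(1)\big)\frac{L^{r-1}}w\le\langle T^r\rangle\le\big(\tfrac12+o(1)\big)\frac{L^{r-1}}w. \tag{5.2}$$

In [2] the exponents are extracted from $\langle T^r\rangle\sim L^{D(r+1-\tau)}$. So (5.2) is the scaling with $D=1$, $\tau=2$.

*Proof.* Let $\partial W$ be the two end sites of $W$. From any site of $W$ one can descend to a valley or to $\partial W$. Each such minimum is reached from at most two sites at each greater height. Hence, for $0<\beta<1$,
$$\sum_{i\in W}\beta^{h_i}\le\frac{1+\beta}{1-\beta}\Big[\sum_{i\in W}V_i\beta^{h_i}+\sum_{i\in\partial W}\beta^{h_i}\Big]. \tag{5.3}$$

Put $Z=\sum_{i\in W}3^{-h_i}$ and $\omega_i=3^{-h_i}/Z$. The drift of $\ln Z$ has three parts.

- Adsorption at $i$ changes $\ln Z$ by at most $-\frac89\omega_i$. By (5.3), the total contribution is at most $-\frac49+\frac89\omega(\partial W)$.
- An avalanche covering all of $W$ adds $2\ln3$.
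- Any other avalanche adds at most $8\sum\omega_i$, summed over the sites of $W$ that it lowers.

Exactly $h_i-\min_Wh$ links cover $i$ but not all of $W$, and $(h_i-\min_Wh)\ln3\le-\ln\omega_i$. The third part is therefore at most
$$16w\sum_i\omega_i\big(h_i-\min_Wh\big)\le\frac{16w}{\ln3}\ln|W| .$$
The mean drift vanishes, so
$$q(W)\ge\frac2{9\ln3}-\frac{8}{\ln^23}\,w\ln|W|-\frac{4\langle\omega(\partial W)\rangle}{9\ln3}. \tag{5.4}$$

To remove the last term, let $W_j$ be $W$ enlarged by $j$ sites at each end, for $j\le K=\lfloor1/w\rfloor$. Let $Z_j$ be the corresponding sum. The boundary weight for $W_j$ is $1-Z_{j-1}/Z_j$, and
$$\sum_{j=1}^K\Big(1-\frac{Z_{j-1}}{Z_j}\Big)\le\ln\frac{Z_K}{Z_0}\le\ln(1+2K)+\Delta\ln3 .$$
Here $\Delta$ is the largest height difference between an end of $W$ and a site within distance $K$ of it. By (4.1), $\langle\Delta\rangle=o(K)$ uniformly. So some $W_j$ has mean boundary weight $o(1)$.

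Apply (5.4) to this $W_j$, using $q(W)\ge q(W_j)$ and $w\ln|W_j|\le w\ln|W|+o(1)$. Since $2/(9\ln3)>0.202$ and $8/\ln^23<7$, we get (5.1).

For the lower bound in (5.2), take the largest allowed $W$. Then $\langle T^r\rangle$ is at least $q(W)|W|^r$ divided by the total avalanche rate, which is $(\frac12+o(1))wL$ by Theorem 2. The upper bound follows from $\langle T^r\rangle\le L^{r-1}\langle T\rangle$. ∎

The bound (5.1) also applies when $L\to\infty$ first. Tiles are desorbed at mean rate $\frac14+o(1)$ per site, and $\frac15-\frac7{100}>\frac18$. Hence, for small $w$, more than half of all desorbed tiles leave in avalanches of size at least $e^{1/(100w)}$.

### 5.3. The number of clusters

For all $w>0$ and all $L$,
$$k(L)\le(L+1)\,e^{-(3/4-\ln2)/w}+\frac1{2w}. \tag{5.5}$$
Thus the density of clusters in the infinite system is at most $e^{-0.056/w}$.

To prove this, let $G(\beta)=\sum_{i=0}^L\langle\beta^{h_i}\rangle$. Stationarity and $A_i\le2h_i$ give
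$$\beta^2\sum_i\langle V_i\beta^{h_i}\rangle=w\sum_i\langle A_i\beta^{h_i}\rangle\le2w\beta G'(\beta).$$
Combining this with (5.3) for $W=[0,L]$, we find
$$2wG'\ge\beta\Big(\frac{1-\beta}{1+\beta}\,G-2\Big).$$
Integrate from $0$ to $1$, using $G(0)=k(L)+1$, $G(1)=L+1$ and
$$\int_0^1\frac{\beta(1-\beta)}{1+\beta}\,d\beta=\frac32-2\ln2 .$$
This gives (5.5).

## 6. Conclusions

For rare desorption the RPM is locally a stationary TASEP, and avalanches damp every macroscopic slope. Slopes survive only on two ramps next to the walls. The bulk has equal densities of peaks, valleys, up slopes and down slopes, which is why $n_\infty\to1/2$.

The ramps fix the height of the plateau and trigger the spanning avalanches. Spanning avalanches account for the measured exponents $D=1$ and $\tau=2$, over a range of sizes which is exponentially wide in $1/w$.

Several questions remain open. The plateau height is proved for finite $\lambda$. For $L\to\infty$ at fixed $w$ we have only a lower bound of order $1/w$, so we do not settle the saturation proposed in [2,3,7]. We also do not prove that the density of clusters is exactly zero for $w<1$, or that the transition lies at $w=1$. The bounds (5.1) and (5.5) show that, if the model were massive at some small $w$, its avalanches and clusters would have to reach sizes exponential in $1/w$.

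## Appendix. Proof of Lemma 4

The argument adapts the classical theory of action minimizers [13] to a term $R$ which is only Lipschitz in $x$. The action of a Lipschitz curve is
$$\int\big[\tfrac12(1+\dot\gamma^2)-R(\gamma,t')\big]\,dt' .$$
Apply Lemma 1 along a fine partition, and use convexity and $|R_x|\le4$. This shows that the increase of $H$ along any Lipschitz curve is at most its action.

Starting from any $(x,t)$, choose the minimizing velocity in Lemma 1 at each backward step. It satisfies $|c|\le1$, because $H$ is 1-Lipschitz in $x$. As the mesh tends to zero, a subsequence of these polygons converges locally uniformly to a curve $\gamma$.

By lower semicontinuity, the increase of $H$ along $\gamma$ equals the action on every time interval. This proves (ii), and shows that $\gamma$ minimizes the action for fixed end points.

Compare $\gamma$ with $\gamma+\epsilon\phi$, where $\phi\ge0$ is smooth with compact support, and let $\epsilon\to0$ from both sides. Fatou's lemma gives
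$$\int\phi\,R_x^-\,dt'\le\int\dot\gamma\,\dot\phi\,dt'\le\int\phi\,R_x^+\,dt',$$
where $R_x^-$ and $R_x^+$ are the lower and upper essential limits at $\gamma(t')$. Hence $\sigma=\dot\gamma$ is 4-Lipschitz and (iii) holds.

Next, displace $\gamma(t')$ by $\epsilon$, interpolating linearly over the preceding time interval of length $|\epsilon|^{1/2}$. The action changes by $\epsilon\sigma(t')+O(|\epsilon|^{3/2})$. Therefore
$$H(\gamma(t')+\epsilon,t')\le H(\gamma(t'),t')+\epsilon\sigma(t')+C|\epsilon|^{3/2}, \tag{A.1}$$
with an absolute constant $C$. At $t'=t$ this identifies $\sigma(t)$ with $H_x(x,t)$ whenever the latter exists.

For $t'<t$ and small $\epsilon$, interpolating over the following time interval gives the reverse inequality, with $-C$ in place of $C$. So $H(\cdot,t')$ is differentiable at $\gamma(t')$, with slope $\sigma(t')$ and remainder $O(|\epsilon|^{3/2})$.

Finally, let $y=\gamma(t')+\epsilon$ be a point of differentiability. Apply (A.1) to the curve ending at $(y,t')$, with displacements $\pm|\epsilon|$, and compare with the two-sided expansion at $\gamma(t')$. This gives $|H_x(y,t')-\sigma(t')|\le C'|\epsilon|^{1/2}$, which completes (i). ∎
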